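\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dxi}{\dot{\xi}}
\newcommand{\transp}{\mathsf{T}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\IFP}{\mathcal{I}_{\cP}}
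\newcommand{\IFQ}{\mathcal{I}_{\Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{The van Trees inequality as a sum of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the van Trees inequality under the assumptions of Gassiat and Stoltz,
which rest on differentiability in quadratic mean and not on smoothness of the densities.
At each value of the parameter we expand two squares, one for the variance of the estimator
and one for its bias. Their sum is the integrand of the inequality, up to the derivative of the product
of the bias and the prior density. This derivative integrates to zero, since a nonzero boundary term would keep
the prior density away from zero. The same lines prove the multivariate inequality,
for which we need differentiability only almost everywhere, and no continuity of the prior density.
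\end{abstract}

\section{Introduction}

The Cram\'er--Rao inequality controls the variance of an estimator in terms of its bias,
which is unknown. The van Trees inequality (\citealp{Sch57}; \citealp[page~72]{vT68})
eliminates the bias by averaging over a prior, and has been a standard route to minimax lower bounds
since the article of \citet{GiLe95}. Its usual proof integrates the joint density of the observation and the
parameter by parts, and so requires densities that are absolutely continuous in the parameter.
\citet{GaSt24} removed this requirement. They assume differentiability in quadratic mean,
allow any open parameter set, and in the multivariate case use canonical directions only.
Their proof still goes through the score of the joint distribution, and calls for a truncation of the target function,
two integrations by parts and, in several dimensions, a purpose-built version of Stokes' theorem.

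We show that their results follow from the bias--variance decomposition and a single
integration by parts. In the one-dimensional case (Section~\ref{sec:statement}),
the information in the model accounts for the variance and the information in the prior accounts for the squared bias.
This gives an inequality at each value of the parameter, which we then integrate (Section~\ref{sec:proof}).
The one analytic difficulty, the vanishing of the boundary terms, is settled by dividing by the supposed boundary term
(Lemma~\ref{lm:ibp}). We indicate (Section~\ref{sec:comparison}) which ingredients come from earlier work.

The multivariate case (Section~\ref{sec:multi}) needs no further lemma. The proof only
takes linear combinations of partial derivatives, which explains why canonical directions suffice.

\section{One-dimensional version}

Let $\Theta \subseteq \R$ be open, and let $\cP = (\P_\theta)_{\theta \in \Theta}$ be a family of probability measures
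on $(\cX,\cF)$. Throughout, the $\P_\theta$ have densities $f_\theta$ with respect to a $\sigma$--finite measure $\mu$,
and $f_\theta(x)$ is jointly measurable in $(\theta,x)$. We put $\xi_\theta = \sqrt{f_\theta}$, and write
$\langle\cdot,\cdot\rangle$ and $\norm{\cdot}_\mu$ for the inner product and the norm of $\L^2(\mu)$.
A function on an open subset of $\R$ is called absolutely continuous if it is so on every compact subinterval.

\begin{definition}[Differentiability in $\L^2$]
\label{def:dqm}
The model is differentiable at $\theta$ if $(\xi_{\theta+t} - \xi_\theta)/t$ has a limit $\dxi_\theta$ in $\L^2(\mu)$
as $t \to 0$. Its Fisher information at $\theta$ is then $\IFP(\theta) = 4 \norm{\dxi_\theta}_\mu^2$.
\end{definition}

\begin{definition}[Well-behaved prior]
A probability measure $\Q$ on $\Theta$ is well behaved if it has an absolutely continuous Lebesgue density $q$ with
\[
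\IFQ = \int_{\Theta_q} \frac{q'(\theta)^2}{q(\theta)} \,\d\theta < +\infty\,,
\qquad \text{where} \quad \Theta_q = \{\theta \in \Theta : q(\theta) > 0\}\,.
\]
\end{definition}

\subsection{Statement}
\label{sec:statement}

A statistic $S : \cX \to \R$ is used to estimate $\psi(\theta)$, where $\psi : \Theta \to \R$.
The inequality involves the three quantities
\[
R = \int_\Theta \E_\theta\Bigl[\bigl(S-\psi(\theta)\bigr)^2\Bigr] \,\d\Q(\theta)\,, \qquad
G = \int_\Theta \psi' \,\d\Q\,, \qquad
J = \IFQ + \int_\Theta \IFP \,\d\Q\,,
\]
which are defined and finite under the following assumption.

\begin{assumption}
\label{ass:1}
The prior $\Q$ is well behaved, $\cP$ is differentiable at almost every point of $\Theta_q$,
and $\psi$ is absolutely continuous. The functions $\psi^2$, $\psi'$, $\IFP$ and $\theta \mapsto \E_\theta[S^2]$
are $\Q$--integrable.
\end{assumption}

\begin{theorem}[{\citealp[Theorem~4]{GaSt24}}]
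\label{th:1}
Suppose that Assumption~\ref{ass:1} holds and that
\begin{itemize}
\item[\rm (a)] $\theta \mapsto \P_\theta(A)$ is absolutely continuous on $\Theta_q$, for each $A \in \cF$;
\item[\rm (b)] $q$ tends to $0$ at every finite boundary point of $\Theta$.
\end{itemize}
Then $\IFQ > 0$ and
\begin{equation}
\label{eq:vT1}
\tag{vT1}
R \geq G^2/J\,.
\end{equation}
Moreover, {\rm (a)} is automatic when $\cP$ is differentiable at every point of $\Theta_q$.
\end{theorem}

\subsection{Comparison to earlier proofs}
\label{sec:comparison}

The proofs of \citet{GiLe95} and \citet{GaSt24} apply the Cauchy--Schwarz inequality on $\Theta \times \cX$ to the
estimation error and the joint score. So does the proof of the recent refinement by \citet{You26}, which assumes
absolutely continuous densities. \citet{Len05} views the inequality as a projection bound, and \citet{TaKu24}
recover it as a limit of bounds involving divergences between shifted joint distributions.

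We follow another classical line of argument. Reading the Cram\'er--Rao bound as a differential inequality for the bias goes back
to \citet{HoLe51}. It was integrated against a prior by \citet{YoWe71}, \citet{BrGa90} and \citet{BHEl09};
see also \citet{BoSa80}. In a smooth setting, \citet[Proposition~2]{Tsa20} applies Stokes' theorem to the product
of the bias and the prior density, before turning to the joint score.
From \citet{GaSt24} we keep the reduction to simple statistics, the treatment of the last
claim of Theorem~\ref{th:1}, and the use of Fubini's theorem along canonical lines.
Formula~\eqref{eq:CR} below is standard. They take it from lecture notes of Pollard
and trace it to \citet[Lemma~7.2, page~67]{IbHa81}; we prove it in one line.

Our contribution is to show that this line of argument reaches their full generality, by way of
Lemma~\ref{lm:ibp}. We know of no reference for this lemma, although a fact so elementary may well have been noticed before.
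It allows unbounded functions and treats finite and infinite endpoints together.
As a result, $\psi$ is not truncated, one integration by parts replaces two, and the multivariate
Stokes lemmas are not needed. The joint score and its expansion into four integrals also disappear.
Since $\dxi_\theta$ is used at one $\theta$ at a time, we need not choose a version of it that is jointly measurable in $(\theta,x)$.

\subsection{Proof of Theorem~\ref{th:1}}
\label{sec:proof}

\begin{lemma}
\label{lm:ibp}
Let $D \subseteq \R$ be open, and let $q : D \to (0,+\infty)$ and $h : D \to \R$ be absolutely continuous.
Suppose that, on each component of $D$, the function $q$ tends to $0$ at the finite endpoints.
If $qh$, $q'h$ and $qh'$ are integrable on $D$, then $\int_D (qh)' \,\d\theta = 0$.
\end{lemma}

\begin{proof}
We may assume that $D$ is an interval, and then sum over the components. As $(qh)'$ is integrable, $qh$ has
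a limit at each endpoint, and the integral is the difference of these limits.
Suppose that the limit at an endpoint $c$ is not $0$. Then $1/(qh)$ is bounded near $c$, so that
\[
1 = \frac{qh}{qh} \qquad \text{and} \qquad (\log q)' = \frac{q'h}{qh}
\]
are both integrable near $c$. The first fact says that $c$ is finite, and the second that $\log q$ has a finite limit at $c$.
This contradicts $q \to 0$.
\end{proof}

The set $D = \Theta_q$ qualifies: a finite endpoint of one of its components is either a boundary point of $\Theta$,
where (b) applies, or a zero in $\Theta$ of the continuous function $q$.
Also, $\int_{\Theta_q} |q'h| \,\d\theta \leq (\IFQ \int h^2 \,\d\Q)^{1/2}$ by the Cauchy--Schwarz inequality.
Hence, for $h$ absolutely continuous on $\Theta_q$,
\begin{equation}
\label{eq:ibp}
\int_{\Theta_q} (qh)' \,\d\theta = 0
\qquad \text{whenever } h \in \L^2(\Q) \text{ and } h' \in \L^1(\Q)\,.
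\end{equation}

\subsubsection{Preparations}
\label{sec:prep}

Only $R$ depends on $S$, and it does so continuously in $\L^2\bigl(\int \P_\theta \,\d\Q(\theta)\bigr)$, where
simple functions are dense. We may thus assume that $S$ takes finitely many values.
By (a), the mean $\gamma(\theta) = \E_\theta[S]$ and the bias $b = \gamma - \psi$ are then absolutely continuous on $\Theta_q$.
Wherever the model is differentiable, and because $\int (f_{\theta+t} - f_\theta) \,\d\mu = 0$,
\begin{equation}
\label{eq:CR}
\gamma'(\theta)
= \lim_{t \to 0} \Bigl\langle \bigl(S-\gamma(\theta)\bigr)(\xi_{\theta+t} + \xi_\theta),\,
\frac{\xi_{\theta+t} - \xi_\theta}{t} \Bigr\rangle
= 2 \bigl\langle \bigl(S-\gamma(\theta)\bigr)\xi_\theta,\, \dxi_\theta \bigr\rangle\,.
\end{equation}
This computation uses only the boundedness of $S$, and shows that $|\gamma'| \leq \sup |S| \, \sqrt{\IFP}$.
Therefore $b \in \L^2(\Q)$ and $b' \in \L^1(\Q)$.

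\subsubsection{The two squares}
\label{sec:squares}

Fix $v \in \R$. At almost every $\theta \in \Theta_q$, by~\eqref{eq:CR},
\begin{align*}
0 &\leq \bigl\lVert (S-\gamma)\,\xi_\theta - 2v\,\dxi_\theta \bigr\rVert_\mu^2
= \Var_\theta(S) + v^2\,\IFP - 2v\,\gamma'\,, \\
0 &\leq (b - v\,q'/q)^2 = b^2 + v^2 (q'/q)^2 - 2v\,b\,q'/q\,.
\end{align*}
We add these lines and multiply by $q$. Since $q\gamma' + q'b = q\psi' + (qb)'$, we get
\[
q\,\E_\theta\bigl[(S-\psi)^2\bigr] + v^2 \Bigl( \frac{(q')^2}{q} + q\,\IFP \Bigr)
\geq 2v\,q\,\psi' + 2v\,(qb)'\,.
\]
Integrating over $\Theta_q$ removes the last term, by~\eqref{eq:ibp}, and leaves $R + v^2 J \geq 2vG$.
Next, \eqref{eq:ibp} with $h = \arctan$ gives $\int_{\Theta_q} q' h \,\d\theta = -\int h' \,\d\Q < 0$, so that $\IFQ > 0$.
The choice $v = G/J$ now yields~\eqref{eq:vT1}.

\subsubsection{Models differentiable everywhere}
\label{sec:everywhere}

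A function that is differentiable at every point of a compact interval, with an integrable derivative,
is absolutely continuous on it \citep[Theorem~7.21]{Rud87}.
If $\cP$ is differentiable at every point of $\Theta_q$, then so is $\theta \mapsto \P_\theta(A)$, by~\eqref{eq:CR} for the
indicator of $A$, and its derivative is bounded in absolute value by $\sqrt{\IFP}$. This bound is integrable on each compact
subinterval of $\Theta_q$, because $q\,\IFP$ is integrable and $q$ has a positive minimum there. Thus (a) holds. \qed

\section{Multivariate version}
\label{sec:multi}

Now $\Theta \subseteq \R^p$ is open, while $S$ and $\psi$ take values in $\R^s$.
A canonical line is a line parallel to a coordinate axis. For each axis, ``almost every'' such line refers
to the Lebesgue measure on the other $p-1$ coordinates.

\begin{definition}[Nice functions]
A measurable function on $D \subseteq \R^p$ is nice if, for almost every canonical line $L$,
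the set $D \cap L$ is open in $L$ and the components of the function are absolutely continuous on it.
We denote by $\nabla h$ the column of partial derivatives of a nice real function $h$, and by
$\nabla \psi$ the $p \times s$ matrix with entries $\partial_i \psi_j$. They exist almost everywhere.
\end{definition}

\begin{definition}[Differentiability along canonical directions]
The model is differentiable along canonical directions at $\theta$ if Definition~\ref{def:dqm} applies
in each coordinate $\theta_i$, the others being fixed. With $\dxi_{\theta,1},\ldots,\dxi_{\theta,p}$ the
resulting derivatives, $\IFP(\theta)$ is the matrix with entries $4\langle \dxi_{\theta,i}, \dxi_{\theta,j} \rangle$.
\end{definition}

\subsection{Statement}

We prove the inequality in the matrix form of \citet{Let22}. With $\Theta_q = \{q > 0\}$ as before, let
\begin{gather*}
R = \int_\Theta \E_\theta\Bigl[\bigl(S-\psi(\theta)\bigr)\bigl(S-\psi(\theta)\bigr)^{\transp}\Bigr] \,\d\Q(\theta)\,, \qquad
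G = \int_\Theta \nabla\psi \,\d\Q\,, \\
\IFQ = \int_{\Theta_q} \frac{\nabla q \, \nabla q^{\transp}}{q} \,\d\theta\,, \qquad
J = \IFQ + \int_\Theta \IFP \,\d\Q\,.
\end{gather*}
The symbols $\succcurlyeq$ and $\succ$ refer to the usual order on symmetric matrices.

\begin{assumption}
\label{ass:m}
The prior $\Q$ has a Lebesgue density $q$ that is nice on $\Theta$, and $\norm{\nabla q}^2/q$ is integrable on $\Theta_q$.
The model is differentiable along canonical directions at almost every point of $\Theta_q$, and $\psi$ is nice on $\Theta$.
The functions $\norm{\psi}^2$, $\norm{\nabla\psi}$, $\Tr \IFP$ and $\theta \mapsto \E_\theta\bigl[\norm{S}^2\bigr]$
are $\Q$--integrable.
\end{assumption}

\begin{theorem}
\label{th:m}
Suppose that Assumption~\ref{ass:m} holds and that
\begin{itemize}
\item[\rm (a)] $\theta \mapsto \P_\theta(A)$ is nice on $\Theta_q$, for each $A \in \cF$;
\item[\rm (b)] $q(\theta) \to 0$ whenever $\theta$ tends to a finite boundary point of $\Theta$ along a canonical line.
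\end{itemize}
Then $\IFQ \succ 0$ and
\begin{equation}
\label{eq:vTm}
\tag{vTm}
\begin{bmatrix} R & G^{\transp} \\ G & J \end{bmatrix} \succcurlyeq 0\,,
\qquad \text{so that} \qquad R \succcurlyeq G^{\transp} J^{-1} G\,.
\end{equation}
Moreover, {\rm (a)} is automatic when $\cP$ is differentiable along canonical directions at every point of~$\Theta_q$.
\end{theorem}

Theorem~12 of \citet{GaSt24} is the case where differentiability holds at every point of $\Theta_q$
and $q$ is, in addition, continuous.

\subsection{Proof of Theorem~\ref{th:m}}

Let $h$ be nice on $\Theta_q$, with $h \in \L^2(\Q)$ and $\norm{\nabla h} \in \L^1(\Q)$.
As before, $qh$, $h\,\partial_i q$ and $q\,\partial_i h$ are integrable on $\Theta_q$. By Fubini's theorem, they are integrable on
$\Theta_q \cap L$ for almost every line $L$ parallel to the $i$--th axis. Lemma~\ref{lm:ibp} applies to $D = \Theta_q \cap L$,
for the same reason as in dimension one, and integrating over the lines gives
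\begin{equation}
\label{eq:ibpm}
\int_{\Theta_q} \nabla(qh) \,\d\theta = 0\,.
\end{equation}

The block matrix in~\eqref{eq:vTm} is positive semi-definite if and only if
\begin{equation}
\label{eq:form}
u^{\transp} R\, u + v^{\transp} J\, v \geq 2\, v^{\transp} G\, u
\qquad \text{for all } u \in \R^s \text{ and } v \in \R^p\,.
\end{equation}
Replacing $S$ and $\psi$ by $u^{\transp} S$ and $u^{\transp} \psi$, we may assume that $s = 1$ and $u = 1$.
As in Section~\ref{sec:prep}, we may also assume that $S$ takes finitely many values.
Then $b = \gamma - \psi$ is nice on $\Theta_q$ by (a), and~\eqref{eq:CR} holds in each coordinate. In particular,
$b \in \L^2(\Q)$ and $\norm{\nabla b} \in \L^1(\Q)$. Almost everywhere on $\Theta_q$, the two squares expand as
\begin{align*}
0 &\leq q\, \Bigl\lVert (S-\gamma)\,\xi_\theta - 2 \sum_{i=1}^p v_i\, \dxi_{\theta,i} \Bigr\rVert_\mu^2
+ q\, \Bigl( b - \frac{v^{\transp} \nabla q}{q} \Bigr)^2 \\
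&= q\,\E_\theta\bigl[(S-\psi)^2\bigr]
+ v^{\transp} \Bigl( \frac{\nabla q \, \nabla q^{\transp}}{q} + q\,\IFP \Bigr) v
- 2q\, v^{\transp} \nabla\psi - 2\, v^{\transp} \nabla(qb)\,.
\end{align*}
Integrating and using~\eqref{eq:ibpm} proves~\eqref{eq:form}.

If $v^{\transp} \IFQ\, v = 0$, then $v^{\transp} \nabla q = 0$ almost everywhere on $\Theta_q$.
For $h(\theta) = \arctan(v^{\transp}\theta)$, the identity~\eqref{eq:ibpm} then gives
\[
0 = \int_\Theta v^{\transp} \nabla h \,\d\Q = \int_\Theta \frac{\norm{v}^2}{1+(v^{\transp}\theta)^2} \,\d\Q(\theta)\,,
\]
that is, $v = 0$. Hence $J \succcurlyeq \IFQ \succ 0$, and $v = J^{-1} G u$ in~\eqref{eq:form} gives the second part of~\eqref{eq:vTm}.

Finally, on almost every canonical line, $q$ is continuous and $q \Tr \IFP$ is integrable, by Fubini's theorem.
Section~\ref{sec:everywhere}, applied on each of these lines, proves the last claim. \qed

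\end{document}
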